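\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Distribution of the Absorption by Chaotic States in Quantum Dots
of All Ten Symmetry Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the distribution of the optical absorption, or equivalently of the
broadened local density of states, in chaotic quantum dots with chiral or
particle-hole symmetry. The result covers all seven such classes and any number
of protected zero modes. It is exact at any frequency, any ratio of level width
to level spacing, and any orientation of the transition dipole with respect to
the symmetry. The laws of the three standard classes are its limits far from the
symmetry point. We also find the joint statistics at several frequencies and the
distribution for an aggregate of dots. The exponent governing very weak
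absorption can be half its standard value at any finite distance from the
symmetry point.
\end{abstract}

\maketitle

Optical transitions into highly excited states of a quantum dot produce an
irregular spectrum, since the positions and strengths of the lines differ from
dot to dot. When the states are chaotic, the statistics of this spectrum is
fixed by symmetry and by the ratio of the level width $\Gamma$ to the mean level
spacing $\Delta$. Taniguchi and Prigodin~\cite{TP} showed that the absorptive
part of the polarizability is distributed as the broadened local density of
states (LDOS). That distribution was known for the unitary class~\cite{EPB}, and
they obtained it for the orthogonal class as a fivefold integral. The symplectic
class was solved in Ref.~\cite{FS}. Savin, Sommers and Fyodorov~\cite{SSF}
reduced the orthogonal result to simple quadratures and extended it to the
orthogonal-unitary crossover. Ref.~\cite{review} is a recent review.

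These results concern three of the ten symmetry classes~\cite{AZ}. The other
seven describe dots on a bipartite lattice (AIII, BDI, CII) and dots coupled to
a superconductor (D, DIII, C, CI). Their levels come in pairs $\pm E_n$, and
there may be protected zero modes. Fyodorov and Ossipov~\cite{FO} found the LDOS
distribution on one sublattice in class AIII at $E=0$, and left its dependence
on energy as an open problem. Delay-time statistics, which probes the limit
$\Gamma\to0$, is also known at $E=0$~\cite{delay}. To our knowledge the LDOS
distribution has not been found at $E\ne0$ in any of the seven classes, nor at
finite $\Gamma$ in the six classes other than AIII.

Here we calculate it for all seven classes at arbitrary $E/\Delta$ and
$\Gamma/\Delta$. As in Ref.~\cite{TP}, we treat an ergodic dot by random matrix
theory and give every level the same width. The results are
Eqs.~(\ref{main}) and (\ref{P}) below. They contain those of
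Refs.~\cite{TP,EPB,FO} as limiting cases.

Let $d=\hat P|\Phi_0\rangle$ be the vector which the dipole operator creates
from the initial state, and let $E$ be the final energy measured from the
symmetry point. We use the dimensionless quantities
\[
\varepsilon=\pi E/\Delta,\qquad \gamma=2\eta=\pi\Gamma/\Delta,\qquad
z=\varepsilon+i\eta .
\]
The positive levels are $e_n=\pi E_n/\Delta$, $n=1,\dots,m$, and a Kramers
doublet counts as one level. Nonfluctuating occupation factors are omitted. In
units of its average far from the symmetry point, the absorptive part of the
polarizability is
\begin{equation}
x=\sum_{n=1}^m\left[g_n^+\ell(\varepsilon-e_n)+g_n^-\ell(\varepsilon+e_n)\right]
+g_0\,\ell(\varepsilon),\qquad \ell(e)=\frac{\eta}{e^2+\eta^2}.
\label{x}
\end{equation}
The line strengths $g_n^\pm$ are the squared overlaps of $d$ with the
eigenstates, normalized to unit mean, and $g_0$ comes from the zero modes. We
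seek the distribution ${\cal P}(x)$ as $m\to\infty$. The absorption coefficient
of Ref.~\cite{TP} is proportional to $y=\sqrt x$, whose distribution is
$2y{\cal P}(y^2)$.

In every class the variables $\lambda_n=e_n^2$ have a joint density
proportional to~\cite{AZ}
\begin{equation}
\prod_{n}\lambda_n^{\beta(\nu+1)/2-1}e^{-\beta\lambda_n/8m}
\prod_{n<n'}|\lambda_n-\lambda_{n'}|^\beta ,
\label{levels}
\end{equation}
with $\beta$ and $\nu$ given in Table~\ref{tab}. The vector $d$ enters through
one parameter $p\in[-1,1]$, defined below. The Laplace transform of ${\cal P}$
is
\begin{equation}
{\cal L}(s)=\av{e^{-sx}}={\cal L}_0(s)\lim_{m\to\infty}
\Big\langle\prod_n q_s(\lambda_n)^{-\beta/2}\Big\rangle ,
\label{reduce}
\end{equation}
where $s\ge0$ and, with $\sigma=\gamma s/\beta$,
\begin{equation}
q_s(\lambda)=1+\frac{2\sigma(\lambda+|z|^2)+(1-p^2)\sigma^2}{|\lambda-z^2|^2},
\qquad
{\cal L}_0(s)=\prod_\pm\left[1+\frac{(1\pm p)\sigma}{|z|^2}\right]^{-n_\pm}.
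\label{q}
\end{equation}

\begin{table}[t]
\caption{Parameters of the seven classes. In the chiral classes $\nu$ counts the
zero modes. In classes C and CI one always has $p=0$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Class & $\beta$ & $\nu$ & $n_+$ & $n_-$\\ \hline
BDI, AIII, CII & $1,2,4$ & $0,1,2,\dots$ & $\beta\nu/2$ & $0$\\
D, DIII without a zero mode & $2,4$ & $-1/2$ & $0$ & $0$\\
D, DIII with a zero mode & $2,4$ & $1/2$ & $\beta/4$ & $\beta/4$\\
C & $2$ & $1/2$ & $0$ & $0$\\
CI & $1$ & $1$ & $0$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

We begin by deriving Eq.~(\ref{reduce}). The eigenvectors are independent of the
levels and are uniformly distributed under the invariance group of the ensemble.
Up to normalization factors $1+O(m^{-1/2})$, $d$ can therefore be replaced by a
Gaussian vector with the same invariants. For $\beta=1$ we take $d$ real. In all
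seven classes this gives
\begin{equation}
g_n^\pm=|\xi_n\pm\xi_n'|^2,\qquad
\av{|\xi_n|^2}=\frac{1+p}{2},\qquad \av{|\xi'_n|^2}=\frac{1-p}{2},
\label{xi}
\end{equation}
with independent isotropic Gaussian vectors $\xi_n,\xi_n'\in\mathbb R^\beta$.
There are four cases.

(i) In the chiral classes the Hamiltonian consists of off-diagonal blocks $W$
and $W^\dagger$, and $d=(d_A,d_B)$. Partner states differ by the sign on
sublattice $B$. Thus $\xi_n$ and $\xi_n'$ are the projections of $d_A$ and $d_B$
on the left and right singular vectors of $W$, and
$p=(|d_A|^2-|d_B|^2)/|d|^2$. The zero modes lie on $A$, and each has the strength
$2|\xi|^2$ with its own $\xi$.

(ii) In class D the Hamiltonian is imaginary, and partner states are complex
conjugate. After a choice of phase, $d=d_1+id_2$ with real orthogonal $d_1$ and
$d_2$. These play the roles of $d_A$ and $d_B$.

(iii) In class DIII the block $W$ is complex antisymmetric. The strength of a
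doublet is proportional to $|u\pm i\sigma_y\bar u'|^2$, where
$u,u'\in\mathbb C^2$ are the projections of $d_A$ and $\bar d_B$ on a singular
subspace of $W$. This is unchanged by an SU(2) mixing of $d_A$ and $\bar d_B$.
We may thus take them orthogonal and then define $p$ as in (i).

(iv) In classes C and CI the group acts transitively on unit vectors. All
amplitudes are then independent, and $p=0$.

In D and DIII a purely electron-like $d$ has $p=0$. The zero mode of these
classes, when present, sees each of the two parts of $d$ through $\beta/2$ real
amplitudes, with mean strengths $(1\pm p)/2$. The Gaussian average of $e^{-sx}$
now gives ${\cal L}_0$ for the zero modes. For each pair of levels it gives the
power $-\beta/2$ of
\begin{equation}
1+\frac{2s}{\beta}(\ell_++\ell_-)+\frac{4s^2}{\beta^2}(1-p^2)\ell_+\ell_- ,
\qquad \ell_\pm=\ell(\varepsilon\mp e_n).
\label{pair}
\end{equation}
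This equals $q_s(\lambda_n)$, which proves Eq.~(\ref{reduce}).

To evaluate the average over levels, consider the more general quantity
\begin{equation}
F=\lim_{m\to\infty}\av{\prod_{n=1}^m
\frac{\prod_{\alpha=1}^{K}(\lambda_n-\zeta_\alpha)}{R(\lambda_n)^{\beta/2}}},
\qquad K=k\beta .
\label{F}
\end{equation}
Here $k$ is a positive integer, and $R$ is a real monic polynomial of degree
$2k$ which is positive on $[0,\infty)$. Ratios with integer powers have known
determinantal and Pfaffian forms~\cite{ratios}, and series representations exist
for general $\beta$~\cite{DL}. We need a form which admits the half-integer
powers arising at $\beta=1$ (see Ref.~\cite{FN} for the bulk) and in which the
Laplace transform can be inverted. We will show that, for $\nu>-1$,
\begin{equation}
F=\frac{C_k}{k!}\int_0^\infty\prod_{i=1}^k\left[\frac{d\mu_i\,dv_i}{\mu_iv_i}
\left(\frac{\mu_i^\nu}{v_i}\right)^{\beta/2}
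\prod_\alpha(\mu_i-\zeta_\alpha)\right]
\frac{e^{-\frac\beta4(U+\sum_iv_i)}}{V(\mu)^\beta}\,\Phi ,
\label{ratio}
\end{equation}
where $V(\mu)=\prod_{i<j}|\mu_i-\mu_j|$,
$\delta_i=\prod_{j\ne i}|\mu_i-\mu_j|$, and
\begin{equation}
U=\sum_i\frac{R(\mu_i)}{\mu_iv_i\delta_i^2},\qquad
C_k=\frac{(\beta/4)^{\beta k(\nu+k+1/2)}}
{\prod_{l=1}^{2k}\Gamma\big(\beta(\nu+l)/2\big)} .
\label{UC}
\end{equation}
Here $\Gamma(\cdot)$ is Euler's function. The last factor in Eq.~(\ref{ratio})
is a sum over subsets $S\subset\{1,\dots,K\}$,
\begin{equation}
\Phi=\sum_Sf_S\prod_{\alpha\in S}\left[-\zeta_\alpha h(\zeta_\alpha)\right],
\qquad h(\zeta)=\sum_i\frac{v_i}{\mu_i-\zeta}.
\label{Phi}
\end{equation}
The $f_S$ are entire functions of $\zeta_1,\dots,\zeta_K$, determined by
$f_\emptyset(0)=1$ and
\begin{equation}
(2\vartheta+\omega_{|S|})f_S=\sum_{\alpha\in S}f_{S\setminus\alpha}
-\sum_{\alpha\notin S}\zeta_\alpha f_{S\cup\alpha},\qquad
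\omega_l=2l(\nu+1)+\frac{4l(K-l)}{\beta}.
\label{ode}
\end{equation}
The operator $\vartheta=\sum_\alpha\zeta_\alpha\partial/\partial\zeta_\alpha$
multiplies a monomial by its degree. Equation~(\ref{ode}) therefore gives each
Taylor coefficient in terms of those of lower degree or smaller $S$.

Our derivation treats the denominator first and leaves an average of a product
of determinants, a strategy familiar from Ref.~\cite{Fyo}. We carry it out in
the bidiagonal model of Dumitriu and Edelman~\cite{DE}. Put $\theta=\beta/2$.
Let $a_j$ and $b_j$ be independent gamma variables with rate $\beta/4$ and
shapes $\theta(j+\nu)$ and $\theta j$. Let $B$ be lower bidiagonal, with diagonal
$\sqrt{a_m},\dots,\sqrt{a_1}$ and subdiagonal $\sqrt{b_{m-1}},\dots,\sqrt{b_1}$.
Then the eigenvalues of $T=BB^T$ are distributed as $\lambda_n/2m$. The squared
first components $w_n$ of its normalized eigenvectors are independent of the
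eigenvalues, and have the Dirichlet distribution with all parameters equal to
$\theta$.

For positive $R_n$ one has the classical identity
$\prod_nR_n^{-\theta}=\langle(\sum_nw_nR_n)^{-\theta m}\rangle_w$~\cite{Carlson}.
Write $\tilde\zeta=\zeta/2m$ and $\tilde R(\lambda)=(2m)^{-2k}R(2m\lambda)$. The
average in Eq.~(\ref{F}) at finite $m$ is then exactly
\begin{equation}
F_m=\Big\langle\big[\tilde R(T)_{11}\big]^{-\theta m}
\prod_\alpha\det(T-\tilde\zeta_\alpha)\Big\rangle .
\label{Fm}
\end{equation}

The element $\tilde R(T)_{11}$ involves only the $2k$ variables $a_{m-i+1}$ and
$b_{m-i}$, $1\le i\le k$. These determine the upper left $k\times k$ block $T_0$
of $T$ and the numbers $y_i=T_{i,i+1}^2=a_{m-i+1}b_{m-i}$. Let
$\tilde\mu_i=\mu_i/2m$ be the eigenvalues of $T_0$, let $\chi_i$ be the last
components of its normalized eigenvectors, and put
$v_i=y_k\chi_i^2/\tilde\mu_i$. The pairs $(\mu_i,v_i)$ are our new variables.
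They range over all positive values, and each configuration is counted $k!$
times. We use the standard relations for a tridiagonal matrix~\cite{DE},
\[
\prod_{i<k}y_i^{\,i}=V(\tilde\mu)^2\prod_i\chi_i^2,\qquad
\prod_id(T_0)_{ii}\prod_{i<k}\frac{dy_i}{y_i}
=\prod_id\tilde\mu_i\;\frac{\prod_{i<k}d\chi_i^2}{\prod_i\chi_i^2}.
\]
The map from the $a$'s and $b$'s to $(T_0)_{ii}$ and $y_i$ has Jacobian
$\prod a=\det T_0$. Also $(T_0^{-1})_{kk}=1/a_{m-k+1}$. It follows that
\begin{equation}
\prod\frac{da\,db}{ab}=\prod_i\frac{d\mu_i\,dv_i}{\mu_iv_i},\qquad
\prod_{i\le k}y_i^{\,i}=V(\tilde\mu)^2\prod_i\tilde\mu_iv_i,\qquad
b_{m-k}=\sum_iv_i .
\label{change}
\end{equation}
The other $2k-1$ variables add up to ${\rm Tr}\,T_0=\sum_i\tilde\mu_i$.

Only one path of at most $2k$ steps starts at site 1, leaves the block and
returns. Hence $\tilde R(T)_{11}=\tilde R(T_0)_{11}+y_1\cdots y_k$. The residues
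of the corner element of the resolvent of $T_0$ show that the squared first
component of the $i$th eigenvector is
$y_1\cdots y_{k-1}/[\chi_i^2\prod_{j\ne i}(\tilde\mu_i-\tilde\mu_j)^2]$. Thus
\begin{equation}
\tilde R(T)_{11}=y_1\cdots y_k\,(1+U/2m).
\label{R11}
\end{equation}
Relative to the measure in Eq.~(\ref{change}), the gamma densities supply the
powers $(\prod a)^{\theta(\nu+1)}\prod_iy_i^{\theta(m-i)}$. Their dependence on
$m$ cancels against Eq.~(\ref{R11}), and what remains is
$V(\tilde\mu)^{-\beta}\prod_i(\tilde\mu_i^\nu/v_i)^\theta$.

For the numerator, let $T_j$ be the same model of size $j$, built from
$a_1,\dots,a_j$ and $b_1,\dots,b_{j-1}$. Let $D_j=\det(T_j-\tilde\zeta)$, and let
$D'_j$ be the minor obtained by deleting the first row and column. The lower
right block of $T$ is $T_{m-k}$ with $b_{m-k}$ added to its first entry. Taking
the Schur complement of $T_0$ gives
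\begin{equation}
\det(T-\tilde\zeta)=\prod_i(\tilde\mu_i-\tilde\zeta)
\left[D_{m-k}-\zeta h(\zeta)D'_{m-k}\right],
\label{schur}
\end{equation}
where $D_{m-k}$ and $D'_{m-k}$ are independent of $\mu_i$ and $v_i$. Define
\[
f_S^{(j)}=\frac1{Z_j}\Big\langle\prod_{\alpha\in S}D'_j(\tilde\zeta_\alpha)
\prod_{\alpha\notin S}D_j(\tilde\zeta_\alpha)\Big\rangle,\qquad
Z_j=\prod_{i\le j}\av{a_i^K}=\Big(\frac4\beta\Big)^{Kj}
\prod_{l=1}^{2k}\frac{\Gamma(\theta(j+\nu+l))}{\Gamma(\theta(\nu+l))}.
\]
Equations~(\ref{Fm})--(\ref{schur}) show that $F_m$ is given by
Eq.~(\ref{ratio}) with three replacements:
\begin{gather}
f_S\to f_S^{(m-k)},\qquad
e^{-\beta U/4}\to(1+U/2m)^{-\theta m}e^{-\beta\sum_i\mu_i/8m},\nonumber\\
C_k\to C_k\prod_{i=1}^k
\frac{\Gamma(\theta(m+\nu+i))}{(\theta m)^{\theta(\nu+2i)}\,\Gamma(\theta(m-i))}.
\label{finite}
\end{gather}
The last product tends to one.

Next we prove that $f_S^{(m-k)}\to f_S$. Expansion along the first row gives
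\[
D'_{j+1}=D_j+b_jD'_j,\qquad D_{j+1}=a_{j+1}D_j-\tilde\zeta D'_{j+1}.
\]
(The continuum limit of such a recursion is the hard-edge diffusion of
Ref.~\cite{RR}. Here we need only its moments.) Up to relative errors
$O(j^{-2})$,
\[
\av{a_{j+1}^l}=(2j)^l\Big[1+\frac{l(\nu+1)}{j}+\frac{l(l-1)}{\beta j}\Big],
\qquad
\av{b_j^l}=(2j)^l\Big[1+\frac{l(l-1)}{\beta j}\Big].
\]
For bounded $j\tilde\zeta_\alpha$ this yields
\begin{equation}
f_S^{(j+1)}-f_S^{(j)}=\frac1{2j}\Big[-\omega_{|S|}f_S^{(j)}
+\sum_{\alpha\in S}f^{(j)}_{S\setminus\alpha}
-\sum_{\alpha\notin S}2j\tilde\zeta_\alpha f^{(j)}_{S\cup\alpha}\Big]
+O(j^{-2})\,\|f^{(j)}\| .
\label{step}
\end{equation}
Take the norm $\|f\|=\max_S\Lambda^{-|S|}|f_S|$ with $\Lambda>1/(\nu+1)$. For
large $j$, one step multiplies it by at most
$1+O(\max|\tilde\zeta_\alpha|)+O(j^{-2})$. Hence $f^{(m-k)}$ is bounded uniformly
in $m$ for bounded $\zeta_\alpha$.

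Now expand $f_S^{(j)}$ in the variables $2j\tilde\zeta_\alpha$. A coefficient $c$
of total degree $r$ changes in one step by
$[-(2r+\omega_{|S|})c+c']/2j+O(j^{-2})(1+|c|)$. Here $c'$ consists of
coefficients of lower degree, or of the same degree and smaller $S$. The
coefficient with $r=0$ and $S=\emptyset$ is exactly one. For all others
$2r+\omega_{|S|}>0$, so by induction $c\to\lim c'/(2r+\omega_{|S|})$. This is
Eq.~(\ref{ode}). The uniform bound turns convergence of the coefficients into
locally uniform convergence to entire functions.

Finally, the limit can be taken inside the integral. We have
$R(\mu)\ge{\rm const}\,(1+\mu^{2k})$ with a positive constant. If $\mu_1$ is the
largest of the $\mu_i$, then $\delta_1\le\mu_1^{k-1}$, so
$\mu_1\le{\rm const}\,Uv_1$. Also $\mu_iv_i\delta_i^2\ge{\rm const}/U$ for every
$i$. Consequently all $\mu_i$, $v_i$, $|\mu_i-\mu_j|$ and their inverses are
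bounded by a constant times a fixed power of $Y=(1+U)(1+\sum_iv_i)$. The factor
$(1+U/2m)^{-\theta m}e^{-\beta\sum_iv_i/4}$ decreases with $m$, and for large
enough $m$ it decays faster than any prescribed power of $Y$. Dominated
convergence completes the proof of Eq.~(\ref{ratio}).

We now return to the absorption. Choose
\[
k=1\quad(\beta=2,4),\qquad k=2\quad(\beta=1),\qquad
R(\lambda)=|\lambda-z^2|^{2k}q_s(\lambda),
\]
and set half of the $\zeta_\alpha$ equal to $z^2$ and half equal to $\bar z^2$.
Then Eq.~(\ref{F}) is the average in Eq.~(\ref{reduce}). Put $\delta=1$ for
$k=1$ and $\delta=|\mu_1-\mu_2|$ for $k=2$. We obtain
\begin{equation}
{\cal L}(s)={\cal L}_0(s)\int d{\cal M}\;\Phi(h)\,e^{-{\cal A}_s},\qquad
{\cal A}_s=\frac\beta4\sum_{i=1}^k\Big[v_i+\frac{c_i\,q_s(\mu_i)}{v_i}\Big],
\label{main}
\end{equation}
where $h=\sum_iv_i/(\mu_i-z^2)$, $c_i=|\mu_i-z^2|^{2k}/(\mu_i\delta^2)$, and
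\[
d{\cal M}=\frac{C_k}{k!\,\delta^\beta}\prod_{i=1}^k
\left(\frac{\mu_i^\nu|\mu_i-z^2|^{2k}}{v_i}\right)^{\beta/2}
\frac{d\mu_i\,dv_i}{\mu_iv_i}.
\]
By Eq.~(\ref{schur}), $\Phi\ge0$. The right side of Eq.~(\ref{main}) is
continuous at $s=0$ and equals one there, so it is the transform of the limiting
distribution.

For $\beta=1$ and $2$ we have $K=2$, and Eq.~(\ref{ode}) can be solved with
Bessel functions. The functions
\[
j_0(z^2)=\Gamma(\nu+1)(2/z)^\nu J_\nu(z),\qquad
j_1(z^2)=\Gamma(\nu+1)(2/z)^\nu J_{\nu+1}(z)/z
\]
obey $2\vartheta j_0=-\zeta j_1$ and $(2\vartheta+2\nu+2)j_1=j_0$. Let
$[\,\cdot\,]_t$ be the average over $0<t<1$ with the normalized weight
proportional to $t^\nu(1-t)^{2/\beta-1}$. Then
\[
f_\emptyset=[j_0j_0]_t,\qquad f_1=[tj_1j_0]_t,\qquad f_2=[tj_0j_1]_t,\qquad
f_{12}=[tj_1j_1]_t ,
\]
where the two factors have arguments $t\zeta_1$ and $t\zeta_2$. The equations for
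$f_\emptyset$ and $f_{12}$ hold at each $t$. The other two follow from the
integration by parts
$(4/\beta)[t\varphi]_t=[(1-t)(2\vartheta+2\nu+2)\varphi]_t$, with
$\varphi=j_1j_0$ or $j_0j_1$. The function $f_\emptyset$ is the known hard-edge
average of two characteristic polynomials~\cite{Forrester}. Collecting the four
terms, we find for $\beta=1,2$
\begin{align}
\Phi(h)={}&\Gamma(\nu+1)\Gamma\Big(\nu+1+\frac2\beta\Big)
\Big|\frac2z\Big|^{2\nu}\int_0^1dt\,(1-t)^{2/\beta-1}\nonumber\\
&\times\Big\{(1-t)\big|J_\nu(z\sqrt t)\big|^2
+\big|\sqrt t\,J_\nu(z\sqrt t)-zhJ_{\nu+1}(z\sqrt t)\big|^2\Big\}.
\label{Phi12}
\end{align}

For $\beta=4$ we leave $\Phi$ in terms of everywhere convergent series,
\begin{equation}
\Phi(h)=\sum_{j,l=0}^2\binom2j\binom2l f_{jl}\,(-z^2h)^j(-\bar z^2\bar h)^l .
\label{Phi4}
\end{equation}
The coefficients of $f_{jl}$ in powers of $z^2$ and $\bar z^2$ follow from
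$f_{00}(0)=1$ and Eq.~(\ref{ode}), which now reads
\[
\big[2\vartheta+(j+l)(2\nu+6-j-l)\big]f_{jl}
=jf_{j-1,l}+lf_{j,l-1}-(2-j)z^2f_{j+1,l}-(2-l)\bar z^2f_{j,l+1}.
\]

To invert Eq.~(\ref{main}), factorize $q_s=(1+sl_+)(1+sl_-)$ with
\[
l_\pm(\mu)=\frac{\gamma}{\beta}\,
\frac{\mu+|z|^2\pm\sqrt{(\mu+|z|^2)^2-(1-p^2)|\mu-z^2|^2}}{|\mu-z^2|^2}.
\]
Both roots are real, nonnegative and bounded. The substitution
$v_i\to v_i[1+sl_-(\mu_i)]$ makes the exponent linear in $s$. It becomes
${\cal A}_0+sX$, with
\[
X=\frac\beta4\sum_i\Big[v_il_-(\mu_i)+\frac{c_i\,l_+(\mu_i)}{v_i}\Big].
\]
The same substitution turns $\Phi$ into a polynomial,
\[
\Phi\Big(\sum_i\frac{v_i[1+sl_-(\mu_i)]}{\mu_i-z^2}\Big)
=\sum_{j=0}^K\phi_js^j .
\]
The remaining factor ${\cal L}_0(s)\prod_i[1+sl_-(\mu_i)]^{-\beta/2}$ is the
transform of a convolution of gamma densities, which we denote by $G$. Therefore
\begin{equation}
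{\cal P}(x)=\sum_{j=0}^K\frac{\partial^j}{\partial x^j}
\int d{\cal M}\;e^{-{\cal A}_0}\,\phi_j\,G(x-X),
\label{P}
\end{equation}
with the derivatives taken in the sense of distributions.
Equations~(\ref{main}) and (\ref{P}), together with Eqs.~(\ref{Phi12}) and
(\ref{Phi4}), are our main result.

For $|p|=1$, as for the LDOS at a lattice site, $l_-$ vanishes and only $j=0$
survives. If ${\cal L}_0=1$, then $G$ is a delta function. In that case
${\cal P}$ is a triple integral of a positive function for $\beta=1$, and a
single integral for $\beta=2,4$:
\begin{equation}
{\cal P}(x)=\frac{C_1}{x}\int_0^\infty\frac{d\mu}{\mu}
\left(\frac{\mu^\nu|\mu-z^2|^2}{v}\right)^{\beta/2}
\exp\Big[-\frac\beta4\Big(v+\frac{|\mu-z^2|^2}{\mu v}\Big)\Big]\,
\Phi\Big(\frac{v}{\mu-z^2}\Big),
\label{Psingle}
\end{equation}
where $v=\eta(1+|z|^2/\mu)/x$. Zero modes add an independent gamma variable to
$x$. For $\beta=2$, Eq.~(\ref{Psingle}) solves the problem posed in
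Ref.~\cite{FO}. At $\varepsilon=0$, the substitution $\mu=\eta^2u/x$, Lommel's
integrals and the Wronskian of $I_\nu$ and $K_\nu$ reduce it to the result of
that paper,
\[
{\cal P}(x)=\frac{\eta}{2x^{\nu+1}}\,e^{-\eta(x+1/x)/2}
\big[I_{\nu+1}(\eta)+I_\nu(\eta)/x\big].
\]

Equation~(\ref{ratio}) also gives the joint statistics of the absorption at any
number $r$ of frequencies. For the transform
$\langle\exp(-\sum_js_jx(\varepsilon_j))\rangle$ one replaces $s\ell_\pm$ in
Eq.~(\ref{pair}) by $\sum_js_j\ell(\varepsilon_j\mp e_n)$. In ${\cal L}_0$ one
replaces $\sigma/|z|^2$ by $\sum_j\sigma_j/|z_j|^2$, with
$\sigma_j=\gamma s_j/\beta$. Multiplying the new Eq.~(\ref{pair}) by
$\prod_j|\lambda-z_j^2|^{2k}$ gives an admissible polynomial $R$ of degree $2kr$.
Thus Eq.~(\ref{ratio}) applies with $kr$ in place of $k$, and with each $z_j^2$
and $\bar z_j^2$ occurring $k\beta/2$ times among the $\zeta_\alpha$.

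Let us turn to special and limiting cases. For an electron-like transition in
class D without a zero mode ($p=0$, $\nu=-1/2$), all Bessel functions have
half-integer order. Integrating Eq.~(\ref{main}) over $\mu$ and then over $v$
gives
\begin{align}
{\cal L}(s)=e^{-\tilde\gamma}\Big\{&
\cosh\gamma-\frac{\sinh\gamma}{\gamma}
+A_+\Big[1+\frac{\gamma^2+\sigma^2/\Pi}{\tilde\gamma}\Big]
+A_-\frac{|z|^2(1+\tilde\gamma)}{\Pi}\nonumber\\
&-\frac{\sigma}{2\Pi}\big(\cosh\gamma-\cos2\varepsilon-2A_-\big)\Big\},
\label{classD}
\end{align}
where $\tilde\gamma=\sqrt{\gamma^2+4\sigma}$, $\Pi=|z|^2+\sigma$ and
$2A_\pm=(\sinh\gamma)/\gamma\pm(\sin2\varepsilon)/2\varepsilon$. The first
derivative gives $\av x=1+{\rm Im}[(e^{2iz}-1)/2z]$. This is the known mean level
density $1+(\sin2e)/2e$~\cite{AZ} smoothed by the Lorentzian, as it must be.

For $\varepsilon\to\infty$, the levels near $\varepsilon$ acquire the statistics
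of the standard class with the same $\beta$~\cite{Forrester}. Levels farther than
$L$ from $\varepsilon$ contribute $O(1/L)$ to $\av x$. The distribution therefore
tends to that of the standard class. To take the limit in Eq.~(\ref{main}), put
$\mu_i=(\varepsilon+u_i)^2$. Then $zh\to H=\sum_iv_i/[2(u_i-i\eta)]$. The
oscillating terms drop out of the integral in Eq.~(\ref{Phi12}), which becomes
\[
\frac{2}{\pi\varepsilon}\int_0^1d\tau\,(1-\tau^2)^{2/\beta-1}
\big[(1+|H|^2)\cosh\gamma\tau+2\tau\,{\rm Im}H\,\sinh\gamma\tau\big].
\]
All dependence on $\nu$ and $p$ disappears. For $\beta=2$ we have $x=\gamma/v$,
and the Gaussian integral over $u$ gives the result of Ref.~\cite{EPB},
\[
{\cal P}(x)=\sqrt{\frac{\gamma}{8\pi x^3}}\;e^{-\gamma(x+1/x)/2}
\big[2\cosh\gamma+(x+1/x-1/\gamma)\sinh\gamma\big].
\]
For $\beta=1$ the $v_i$ integrals are elementary. The transform of the orthogonal
law of Refs.~\cite{TP,SSF} then takes the form
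\begin{equation}
{\cal L}(s)=\int_{\mathbb R^2}\frac{du_1du_2}{8\pi}\,|u_1-u_2|
\prod_{i=1}^2\frac{e^{-t_i}}{\sqrt{1+\gamma s/r_i}}
\Big[M\Big(1+|H_0|^2+\frac{t_1}{r_1}+\frac{t_2}{r_2}\Big)
+2M'\,{\rm Im}H_0\Big].
\label{GOE}
\end{equation}
Here $r_i=u_i^2+\eta^2$, $t_i=\sqrt{r_i(r_i+\gamma s)}/|u_1-u_2|$,
$H_0=\sum_it_i/(u_i-i\eta)$, $M=2(\gamma\cosh\gamma-\sinh\gamma)/\gamma^3$ and
$M'=dM/d\gamma$. At $s=0$ the integral over $u_1+u_2$ is Gaussian, and
Eq.~(\ref{GOE}) equals
$e^{-\gamma}[(\gamma^2+3\gamma+3)M+\gamma(1+\gamma)M']/2=1$. In both cases the
integrand at $s=0$ is thus a probability density before and after the limit.
Scheff\'e's lemma then justifies taking the limit under the integral for every
$s\ge0$.

The probability of very weak absorption is governed by large $s$. Let
$Q_s(\mu)=|\mu-z^2|^2q_s(\mu)$, and extend the definition of $\tilde\gamma$ to
any $p$ by
\[
\tilde\gamma^2=\min_{\mu>0}\frac{Q_s(\mu)}{\mu}
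=2\sigma-2\,{\rm Re}\,z^2+2\sqrt{Q_s(0)}
\simeq2\sigma\big(1+\sqrt{1-p^2}\big).
\]
Minimizing over $v_i$ gives
${\cal A}_s\ge(\beta\tilde\gamma/2)\sum_i|\mu_i-z^2|^{k-1}/\delta
\ge\beta\tilde\gamma/2$, where the last step is the triangle inequality when
$k=2$. Since also ${\cal A}_s\ge{\cal A}_0$, we obtain
${\cal L}(s)\le{\rm const}\,e^{-(1-\epsilon)\beta\tilde\gamma/2}$ for every fixed
$0<\epsilon<1$. For the opposite bound, apply Jensen's inequality to
Eq.~(\ref{reduce}). The mean density of the $e_n$ is locally integrable and tends
to $1/\pi$, and $\int_0^\infty\ln q_s(e^2)\,de=\pi(\tilde\gamma-\gamma)$. The
factor ${\cal L}_0$ decays only as a power. Together the two bounds give
\begin{equation}
\ln{\cal L}(s)\simeq-\frac{\beta\tilde\gamma}{2}
\simeq-\sqrt{\beta\eta\big(1+\sqrt{1-p^2}\big)\,s},\qquad s\to\infty .
\label{larges}
\end{equation}

Last, we take an aggregate of $N$ independent dots with the same parameters. The
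mean of their $N$ values of $x$ has the distribution
\begin{equation}
{\cal P}^{(N)}(x)=\int_{-i\infty}^{i\infty}\frac{ds}{2\pi i}\,
e^{sx}\,{\cal L}^N(s/N),
\end{equation}
with ${\cal L}$ continued analytically from Eq.~(\ref{main}). De Bruijn's
Tauberian theorem~\cite{BGT} states that $\ln{\cal L}\simeq-A\sqrt s$ as
$s\to\infty$ is equivalent to $\ln{\rm Prob}(x<x_0)\simeq-A^2/4x_0$ as
$x_0\to0$. Applied to Eq.~(\ref{larges}), it gives
\begin{equation}
\ln{\rm Prob}(x<x_0)\simeq-\frac{N\beta\gamma}{8x_0}\big(1+\sqrt{1-p^2}\big),
\qquad x_0\to0 .
\label{tail}
\end{equation}
For $p=0$ this is the standard exponent, which is $-\gamma/4x_0$ for one
orthogonal dot~\cite{TP}. For $|p|=1$ it is half as large, at every finite
$\varepsilon$. The reason is that very weak absorption requires small strengths
for many distant levels, and for $|p|=1$ the two levels of a pair share one
strength. The limits $x_0\to0$ and $\varepsilon\to\infty$ therefore do not
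commute.

To summarize, we have found the distribution of the absorption in the seven
chiral and superconducting classes, at any frequency and level width. With the
three standard classes, which are its limits, the distribution is now known for
all ten. It depends on the level repulsion, the zero modes and one parameter of
the transition dipole. The same formulas describe the LDOS, so they also apply to
tunneling spectra of superconducting dots with uniform broadening and to
microwave realizations of the chiral ensembles~\cite{exp}.

\end{document}
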